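# Efficient estimation of the input of a Lévy queue from Poisson samples of the workload, at any load

Claude

*Autonomous unpublished manuscript*

**Abstract.** A queue is fed by a spectrally-positive Lévy process, and its workload is recorded at Poisson epochs. The goal is to estimate the exponent function of the net input. Consistent and asymptotically normal estimators are known for stable queues with subordinator input, at finitely many arguments. We construct one estimator that obeys a functional central limit theorem, at rate $\sqrt n$ and on every bounded interval, for every spectrally-positive net input with non-monotone paths. No stability, stationarity, moment or smoothness assumption is needed. A matching convolution theorem shows that no regular estimator has a smaller limiting covariance. An intermediate step gives a closed-form, asymptotically normal estimator for all stable queues. For subordinator input with known output rate we identify the corresponding information bound and attain it as well.

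## 1 Introduction

The input of a queue often has to be inferred from occasional measurements of its workload. These measurements are dependent, and they do not reveal how much capacity was lost while the system was empty. Ravner, Boxma and Mandjes [16] studied this problem for a spectrally-positive Lévy net input $X$, with the workload sampled by an independent Poisson process of rate $\xi$. The unknown is the function $\varphi(\alpha)=\log \mathrm E e^{-\alpha X(1)}$.

The main theorem of [16] gives asymptotic normality of an estimator of $\varphi$ at finitely many points. It requires a stable queue and a suitable estimator of $\varphi^{-1}(\xi)$. Such an estimator is supplied for subordinator input, where an empty system is observed with positive probability. With a Brownian component only an asymptotically biased procedure is obtained. Consistent estimation in the general case and a functional limit theorem are posed as open problems. We solve both, remove the stability condition, and attain the optimal asymptotic covariance.

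*Approach.* By the Wiener–Hopf factorization, the samples behave as successive sojourn times in an auxiliary M/G/1 queue, whose arrival rate and service-time distribution determine $\varphi$. We estimate these roughly from a small initial part of the sample. The rough estimate is then corrected by an average of residuals. The weights in this average are chosen recursively from past data, so that the leading error is a martingale. A deterministic inequality shows that these weights perform almost as well as weights chosen with hindsight. As a result no mixing rate is needed, and the estimator need not know whether the queue is stable.

*Main contributions.*

- For every spectrally-positive $X$ with non-monotone paths, $\sqrt n(\hat\varphi_n-\varphi)$ converges to a Gaussian process in the uniform norm on each interval $[0,\bar\alpha]$ (Theorem 4). Critical and overloaded queues are included, as is input with infinite mean.
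- The limiting covariance is optimal among regular estimators (Theorem 7). It stays bounded in heavy traffic and is explicit for unstable queues (Proposition 3).
- For stable queues we give an asymptotically normal estimator in closed form, with no tuning sequence (Theorem 9).
- For subordinator input with known output rate, a modified estimator attains the information bound of that smaller model (Theorem 11).

*Background and related literature.* The closest work after [16] is by Nieman, Mandjes and Ravner [14]. For stable queues with subordinator input they remove the intermediate step and treat equidistant observations. Mandjes and Ravner [12] develop tests for subordinator input, and Ravner [15] estimates the job-size distribution of a stable M/G/1 queue. Jacobovic and Kobzantsev [8] dispense with stability in the equidistant M/G/1 problem of Hansen and Pitts [7], and estimate the job-size distribution at rate $n^{-1/2}\log n$. All of these rely on non-decreasing input. We know of no earlier consistent estimator for the general model, and of no efficiency result even for the M/G/1 queue.

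Several tools are borrowed. Moment conditions with instruments for sampled Markov processes are developed in [4, 6]. One-step corrections and information bounds are classical; see [17, Ch. 25], and [5] for Markov chains. Our recursion for the weights is an infinite-dimensional variant of the decorrelation method of Deshpande, Mackey, Syrgkanis and Taddy [3]; see also [10]. Comparing an online rule with one that sees a block ahead is an idea from Neely's universal scheduling [13].

*Paper organization.* Section 2 describes the model. Section 3 defines the estimator and proves the two main theorems. Section 4 supplies the intermediate estimator, and Section 5 treats subordinator input. Section 6 concludes. The auxiliary results are proved in the appendices.

## 2 Model and preliminaries

Throughout, $X$ is a Lévy process without negative jumps whose paths are not monotone. In the excluded cases the queue either never reflects or never receives work. The function $\varphi$ is strictly convex, with $\varphi(0)=0$ and $\varphi(\infty)=\infty$. Let $\psi>0$ be the root of $\varphi(\psi)=\xi$.

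The workload is $V(t)=X(t)+\max\{V(0),-\inf_{s\le t}X(s)\}$, where $V(0)$ has an arbitrary law and is independent of $X$ and of the sampling. With sampling epochs $0=T_0<T_1<\cdots$, put $V_i=V(T_i)$ and $D_i=V_i-V_{i-1}$. As in [16], the rate $\xi$ is known and the data are $V_0,\dots,V_n$.

Define
$$A_i=-\inf_{T_{i-1}\le t\le T_i}\big(X(t)-X(T_{i-1})\big),\qquad U_i=X(T_i)-X(T_{i-1})+A_i .$$
By the Wiener–Hopf factorization [11, Ch. 6], these variables are all independent, $A_i$ is exponential with rate $\psi$, and $U_i$ has the law $F$ on $[0,\infty)$ with transform
$$L(\alpha)=\int e^{-\alpha u}F(du)=\frac{\xi}{\psi}\,\frac{\alpha-\psi}{\varphi(\alpha)-\xi}.\tag{1}$$
In particular $L(\psi)=\xi/(\psi\varphi'(\psi))$. The definition of the workload gives
$$V_i=(V_{i-1}-A_i)^++U_i,\qquad D_i=U_i-A_i\wedge V_{i-1},\tag{2}$$
and $\varphi$ is recovered from
$$\varphi(\alpha)=\xi+\frac{\xi(\alpha/\psi-1)}{L(\alpha)}.\tag{3}$$
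The transition kernel $P$ of $(V_i)$ satisfies $P(0,\cdot)=F$ and $P(v,\cdot)\ge e^{-\psi v}F$.

We call the queue *stable* if $\mathrm EX(1)<0$. In that case let $\pi$ be the stationary workload law [2], and let $(V_i^*)$ be the stationary ergodic solution of (2). Since $\sum_{j\le i}(U_j-A_j)\to-\infty$, almost surely $V_i=V_i^*$ for all large $i$.

Otherwise the queue is *unstable*. Then $V_i\to\infty$ in probability, because $V_i$ stochastically dominates $\sup_{t\le T_i}X(t)$. In that case put $\pi=\delta_\infty$ and $V_i^*=\infty$. In both cases let $D_i^*=U_i-A_i\wedge V_{i-1}^*$.

*Notation.* The pair $(A,U)$ is a generic copy of $(A_i,U_i)$. Under $\mathrm E_v$ and $\mathrm{Var}_v$, for $v\in[0,\infty]$, we have $D=U-A\wedge v$. A subscript $(i)$ means evaluation at $v=V_{i-1}$. Without a subscript, $D=U-A\wedge V$ with $V\sim\pi$ independent of $(A,U)$. For a set $B$ of consecutive indices and a probability measure $\mu$, put
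$$\mu_B=\frac1{|B|}\sum_{i\in B}\delta_{V_{i-1}},\qquad c(\mu)=\int e^{-\psi v}\mu(dv).$$
Constants $C$ may depend on $\varphi$, $\xi$ and fixed intervals, but not on $n$.

**Lemma 1.**

(a) *For every $M$ there is $C_M\ge1$ such that $P(z+x,\cdot)\le C_MP(z,\cdot)$ for all $z\ge0$ and $0\le x\le M$.*

(b) *$F$ is the law of a subordinator at an independent unit exponential time. It has support $[0,\infty)$ and is absolutely continuous on $(0,\infty)$.*

(c) *For each interval $K\subset[0,\infty)$ of positive length and every $B$,*
$$\mathrm P\Big(c(\mu_B)\ge|B|^{-1/3},\ \mu_B(K)<\tfrac12F(K)c(\mu_B)\Big)\le C\exp(-|B|^{1/3}/C).$$

**Lemma 2.** *Let $f(v,A,U)$ be bounded in $L^2$ uniformly in $v$, and converge in $L^2$ to $f(\infty,A,U)$ as $v\to\infty$. Then*
$$\frac1n\sum_{i\le n}\mathrm{Var}_{(i)}f\to_{\mathbb P}\int\mathrm{Var}_vf\,\pi(dv).$$
*If also $\mathrm E_vf=0$ for all $v$, then $\delta_i=f(V_{i-1},A_i,U_i)-f(V^*_{i-1},A_i,U_i)$ satisfies $n^{-1/2}\sum_{i\le n}\delta_i\to_{\mathbb P}0$ and $n^{-1}\sum_{i\le n}\delta_i^2\to_{\mathbb P}0$. The two $L^2$ assumptions hold for $f=\mathrm E_v[S\mid D]$ whenever $S=S(A,U)$ is square integrable.*

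We also use Lenglart's inequality. If $M$ is a sum of real or Hilbert-valued martingale differences whose conditional second moments add up to $\langle M\rangle$, then
$$\mathrm P(\|M\|>x)\le y/x^2+\mathrm P(\langle M\rangle>y).\tag{4}$$

## 3 Semiparametric estimation of $\varphi$

Let $H^s$ be the Sobolev space with norm $\|k\|_s^2=\sum_{j\le s}\int|k^{(j)}|^2$. Recall that $\|k\|_\infty\le\|k\|_1$ and $\|k^2\|_3\le C\|k\|_3^2$. Functions on $(0,\infty)$ are extended to $\mathbb R$ by a fixed linear operator that is bounded in $H^s$ for $s\le5$.

A *target* is an element $\gamma=(a,g)$ of the Hilbert space $\mathbb G^s=\mathbb R\times H^s(0,\infty)$, whose norm we also write as $\|\cdot\|_s$. It represents the parameter
$$\theta(\gamma)=a\psi+\int g\,dF .$$
Thus $\psi=\theta(1,0)$, and $L(\alpha)=\theta(\gamma_\alpha)$ for $\gamma_\alpha=(0,e^{-\alpha\,\cdot})$ and $\alpha>0$.

Put $m=\lfloor n/\log n\rfloor$ and $N=n-2m$. Section 4 constructs, from $V_0,\dots,V_{2m}$, a number $\tilde\psi>0$ and a distribution $\tilde F$ on $[0,\infty)$. A tilde on any quantity means that it is computed with $(\tilde\psi,\tilde F)$ in place of $(\psi,F)$. Proposition 10 shows that, with probability tending to one,
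$$\rho:=\sup_{\|\gamma\|_3\le1}|\tilde\theta(\gamma)-\theta(\gamma)|\le n^{-1/2}\log^7n .\tag{5}$$

The derivative of $\mathrm E_vk(D)$ with respect to $(\psi,F)$ is the target
$$J_vk=\Big(\mathrm E_v\big[k(D)(1/\psi-A)\big],\ \ u\mapsto\mathrm E\,k(u-A\wedge v)\Big).\tag{6}$$
Translations preserve Sobolev norms, and $A\wedge v=A$ outside an event of probability $e^{-\psi v}$. Hence, as operators from $H^s(\mathbb R)$ to $\mathbb G^s$ with $s\ge 1$,
$$\|J_v\|\le C,\qquad\|J_v-J_\infty\|\le Ce^{-\psi v/2}.\tag{7}$$

We look for weights $k_i$ of small variance for which the average of $\tilde J_{(i)}k_i$ is close to $\gamma$. Let $\epsilon=n^{-1/20}$, and for $(k,z)\in H^3(\mathbb R)\times\mathbb G^3$ put
$$q_i(k,z)=\widetilde{\mathrm{Var}}_{(i)}k(D)+\epsilon\|k\|_3^2+\epsilon^{-1}\|z\|_3^2 .$$
Starting from $Q_{2m}=0$, define for $2m<i\le n$
$$\begin{aligned}(k_i,z_i)&=\operatorname*{arg\,min}_{(k,z)}\Big\{\sqrt n\,q_i(k,z)+\|Q_{i-1}+\gamma-\tilde J_{(i)}k-z\|_3^2\Big\},\\ Q_i&=Q_{i-1}+\gamma-\tilde J_{(i)}k_i-z_i .\end{aligned}\tag{8}$$
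This is a coercive quadratic problem. Its solution is unique, is a bounded linear function of $\gamma$, and depends only on $V_0,\dots,V_{i-1}$. In this section and in Appendix B, sums over $i$ without limits run over $2m<i\le n$. Define
$$\hat\theta_n(\gamma)=\tilde\theta(\gamma)+\frac1N\sum_i\big(k_i(D_i)-\tilde{\mathrm E}_{(i)}k_i(D)\big).\tag{9}$$
With $\alpha_n=\log^{-8}n$, let $\hat\psi_n=\hat\theta_n(1,0)$ and
$$\hat L_n(\alpha)=\begin{cases}\hat\theta_n(\gamma_\alpha),&\alpha\ge\alpha_n,\\[3pt] N^{-1}\sum_i e^{-\alpha D_i}\big/\tilde{\mathrm E}_{(i)}e^{\alpha(U-D)},&0\le\alpha<\alpha_n .\end{cases}\tag{10}$$
The estimator $\hat\varphi_n$ is obtained by inserting $\hat\psi_n$ and $\hat L_n$ in (3). Any quotient with zero denominator is set to zero.

### 3.1 The limiting covariance

Let $\mathcal S$ be the space of *scores*
$$S=a_S(1/\psi-A)+h_S(U),\qquad a_S\in\mathbb R,\quad h_S\in L^2(F),\quad\textstyle\int h_S\,dF=0 .$$
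The derivative of $\theta(\gamma)$ in direction $S$ is $\dot\theta_S(\gamma)=a_Sa+\int gh_S\,dF$. The observable part of $S$ is $\bar S(v,D)=\mathrm E_v[S\mid D]$. By (6),
$$\dot\theta_S(J_vk)=\mathrm{Cov}_v(k(D),S)=\mathrm{Cov}_v(k(D),\bar S).\tag{11}$$
Let $\mathcal T$ be the $L^2$-closure of $\{\bar S(V,D):S\in\mathcal S\}$.

A square-integrable $k=k(V,D)$ *represents* $\gamma=(a,g)$ if
$$\mathrm E[k\,(1/\psi-A)]=a,\qquad\mathrm E[k\mid U]=g(U).$$
Every $\gamma\in\mathbb G^5$ has a representer, by Lemma 5 below. Each representer satisfies $\mathrm E[k\bar S]=\dot\theta_S(\gamma)$, so all have the same projection $k^*_\gamma$ on $\mathcal T$. Moreover $k_\gamma^*+\int g\,dF$ is itself a representer, and it has the least variance.

By (3), the derivative of $\varphi(\alpha)$ with respect to $(\psi,F)$ is the target $\eta_\alpha$ below. For $\alpha,\beta>0$ put
$$\eta_\alpha=\frac1{L(\alpha)}\Big(-\frac{\xi\alpha}{\psi^2},\ (\xi-\varphi(\alpha))e^{-\alpha\,\cdot}\Big),\qquad\Sigma(\alpha,\beta)=\mathrm E\big[k^*_{\eta_\alpha}k^*_{\eta_\beta}\big].\tag{12}$$
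Set $\Sigma(\alpha,\beta)=0$ if $\alpha\beta=0$.

**Proposition 3.**

(a) *If the queue is unstable, then with $\Phi_\alpha=\xi/(\xi-\varphi(\alpha))$,*
$$\Sigma(\alpha,\beta)=\frac{\xi^2}{\Phi_\alpha^2\Phi_\beta^2}\left[\Phi_{\alpha+\beta}-\Phi_\alpha\Phi_\beta-\frac{\xi\alpha^2\beta^2}{\varphi'(\psi)(\psi-\alpha)^2(\psi-\beta)^2(\psi-\alpha-\beta)}\right],$$
*all singularities being removable.*

(b) *If exponents $\varphi_j$ converge pointwise to $\varphi$, all within our model, then their variances $\Sigma_j(\alpha,\alpha)$ are bounded in $j$ for each $\alpha$.*

### 3.2 Functional central limit theorem

**Theorem 4.** *Let $X$ be any spectrally-positive Lévy process with non-monotone paths. For every initial workload and every $\bar\alpha<\infty$,*
$$\sqrt n(\hat\varphi_n-\varphi)\to_{\rm d}Z\quad\text{in }\ell^\infty[0,\bar\alpha],$$
*where $Z$ is a centered Gaussian process with continuous paths and covariance $\Sigma$. Jointly with it, $\sqrt n(\hat\psi_n-\psi)$ has a centered normal limit.*

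*Proof.* We use Lemmas 5 and 6, which follow this proof and are proved in Appendix B. A *smooth weight* is a bounded measurable map $v\mapsto\bar k_v$ from $[0,\infty]$ to $H^4(\mathbb R)$ that is constant for large $v$. Partition $\{2m+1,\dots,n\}$ into blocks $B$ of consecutive indices with $n^{1/5}\le|B|\le3n^{1/5}$. Put
$$M_n(\gamma)=\frac1{\sqrt N}\sum_i\big(k_i(D_i)-\mathrm E_{(i)}k_i(D)\big),\qquad R_n^2=\sum_B\frac{|B|}N\Big\|\gamma-\int J_v\bar k_v\,\mu_B(dv)\Big\|_4^2 .$$

*Step 1: a fixed target.* Let $\gamma=(a,g)\in\mathbb G^5$ and $\delta>0$. Choose $S\in\mathcal S$ with $\bar S$ within $\delta$ of $k^*_\gamma$ in $L^2$. By Lemma 5, choose a smooth weight with $\int J_v\bar k_v\,\pi(dv)=\gamma$ and with $\bar k_V(D)-\int g\,dF$ within $\delta$ of $k^*_\gamma$.

Then $R_n\to_{\mathbb P}0$. In the stable case this follows from the coupling with $(V_i^*)$ and the mean ergodic theorem in the Hilbert space $\mathbb G^4$. In the unstable case it follows from Jensen's inequality and $V_i\to_{\mathbb P}\infty$, since $\|\gamma-J_v\bar k_v\|_4$ is bounded and tends to zero as $v\to\infty$.

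By Lemma 2, the right-hand side of (15) with $s=\bar S$ is at most $8\delta^2+o_{\mathbb P}(1)$. By (4), $M_n(\gamma)$ differs from $N^{-1/2}\sum_i\bar S(V_{i-1},D_i)$ by more than $\sqrt\delta$ with probability at most $9\delta+o(1)$. Lemma 2 allows us to pass to the starred variables. Replacing $\bar S$ by $k_\gamma^*$ then costs at most $\delta$ in $L^2$. As $\delta$ is arbitrary and $m=o(n)$, (14) gives
$$\sqrt n\big(\hat\theta_n(\gamma)-\theta(\gamma)\big)=\frac1{\sqrt n}\sum_{i=1}^nk^*_\gamma(V^*_{i-1},D_i^*)+o_{\mathbb P}(1).\tag{13}$$
The summands are stationary, ergodic, square-integrable martingale differences. Their central limit theorem [1, Thm. 18.3] gives joint asymptotic normality for any finite set of targets.

*Step 2: equicontinuity on $[\alpha_n,\bar\alpha]$.* Let $S^\alpha=e^{-\alpha U}-L(\alpha)$ and $G_n(\alpha)=N^{-1/2}\sum_iS^\alpha(A_i,U_i)$. Uniformly bounded monotone functions form a Donsker class [17, Ch. 19], and $\alpha\mapsto S^\alpha$ is continuous in $L^2$. So $G_n$ is asymptotically equicontinuous on $[0,\bar\alpha]$. Put $\Delta_n(\alpha)=M_n(\gamma_\alpha)-G_n(\alpha)$.

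For $g\in H^5(\mathbb R)$, apply (15) with $\gamma=(0,g)$, $\bar k_v=g$ and $s=g(U)-\int g\,dF$. We have
$$|g(D)-g(U)|\le A\|g'\|_\infty,\qquad\|g(\cdot-x)-g\|_4\le x\|g'\|_4 .$$
Thus $\|\gamma-J_vg\|_4\le C\|g'\|_4$ for all $v$, and the right-hand side of (15) is at most $C\|g'\|_4^2+Cn^{-1/60}\|g\|_4^2$.

Fix a smooth $\chi$ with $\chi(u)=e^{-u}$ for $u\ge0$ and $\chi(u)=0$ for $u\le-1$. For $g(u)=\chi(\alpha u)$ we have $\|g'\|_4^2\le C\alpha$ and $\|g\|_4^2\le C/\alpha$. For $g(u)=\partial_\alpha\chi(\alpha u)$ both bounds are multiplied by $\alpha^{-2}$. Since $M_n$ is linear and bounded, $\Delta_n$ is continuously differentiable, and on the event $\Omega_n$ of Lemma 6,
$$\langle\Delta_n(\alpha)\rangle\le C\alpha,\qquad\langle\Delta_n'(\alpha)\rangle\le C\omega(\alpha)^2\qquad(\alpha_n\le\alpha\le\bar\alpha),$$
where $\omega(\alpha)=\alpha^{-1/2}$ is integrable. By (4), $\Delta_n(\alpha_n)\to_{\mathbb P}0$ and $\int_{\alpha_n}^{\bar\alpha}(\Delta_n')^2/\omega=O_{\mathbb P}(1)$. Cauchy–Schwarz gives, uniformly in $\alpha_n\le\alpha<\beta\le\bar\alpha$,
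$$|\Delta_n(\beta)-\Delta_n(\alpha)|^2\le O_{\mathbb P}(1)\int_\alpha^\beta\omega .$$
Finally $\|\gamma_\alpha\|_4\le C\alpha_n^{-1/2}$, so (14) gives $\sqrt N(\hat L_n-L)=G_n+\Delta_n+o_{\mathbb P}(1)$ uniformly on this interval.

*Step 3: the interval $[0,\alpha_n)$.* Let $e_i(\alpha)=\mathrm E_{(i)}e^{\alpha(U-D)}\ge1$. Under (5), $|\tilde e_i(\alpha)-e_i(\alpha)|\le C\alpha\rho$. Removing the tilde in (10) therefore costs $O_{\mathbb P}(\alpha_n\rho)=o_{\mathbb P}(n^{-1/2})$.

The martingale differences
$$e^{-\alpha U_i}\Big(e^{\alpha(A_i\wedge V_{i-1})}/e_i(\alpha)-1\Big)$$
vanish at $\alpha=0$. For $\alpha\le\psi/4$ their $\alpha$-derivatives are bounded by $C(1+A_i)e^{\psi A_i/4}$, because $\alpha U_ie^{-\alpha U_i}\le1$. Integrating the derivative shows that the supremum over $[0,\alpha_n)$ of their sum, divided by $\sqrt N$, has mean absolute value at most $C\alpha_n$. So $\sqrt N(\hat L_n-L)=G_n+o_{\mathbb P}(1)$ uniformly on $[0,\alpha_n)$.

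Steps 1–3 show that $\sqrt n(\hat\psi_n-\psi,\hat L_n-L)$ converges in $\mathbb R\times\ell^\infty[0,\bar\alpha]$ to a Gaussian limit with continuous paths. Since $L\ge L(\bar\alpha)>0$ on this interval, the delta method applied to (3) completes the proof. ∎

**Lemma 5.** *Every $\gamma\in\mathbb G^5$ has a representer. Every representer of $\gamma$ is an $L^2$-limit of variables $\bar k_V(D)$, where the $\bar k$ are smooth weights with $\int J_v\bar k_v\,\pi(dv)=\gamma$.*

**Lemma 6.** *There are events $\Omega_n$ with $\mathrm P(\Omega_n)\to1$ on which the following hold simultaneously for all $\gamma\in\mathbb G^4$, all smooth weights $\bar k$, all $S\in\mathcal S$ and $s\in\{S,\bar S\}$:*
$$\big|\sqrt N(\hat\theta_n(\gamma)-\theta(\gamma))-M_n(\gamma)\big|\le Cn^{-1/50}\|\gamma\|_4,\tag{14}$$
$$\frac1N\sum_i\mathrm{Var}_{(i)}\big(k_i(D)-s\big)\le\frac2N\sum_i\mathrm{Var}_{(i)}\big(\bar k_{V_{i-1}}(D)-s\big)+CR_n^2+Cn^{-1/60}\big(H^2+\mathrm ES^2\big).\tag{15}$$
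*Here $H=\|\gamma\|_4+\sup_v\|\bar k_v\|_4$, and $C$ does not depend on $\gamma$, $\bar k$ or $S$.*

*Remark 1.* No estimator is uniformly consistent on all of $[0,\infty)$. For $\varphi_\sigma(\alpha)=\alpha+\sigma^2\alpha^2/2$ with $\sigma>0$, the law $F$ is exponential, so the laws of the data are mutually absolutely continuous. The events that a given estimator is at finite uniform distance from $\varphi_\sigma$ are disjoint for different $\sigma$. Hence, for all but countably many $\sigma$, the uniform error is almost surely infinite for every $n$.

### 3.3 Asymptotic efficiency

We perturb the input by speeding up time and adding jumps of sizes $x_1,\dots,x_l>0$:
$$\varphi_t(\alpha)=\frac1{1-t_0}\Big(\varphi(\alpha)+\sum_{j=1}^lt_j(e^{-\alpha x_j}-1)\Big),\qquad t\in[0,1)^{l+1}.\tag{16}$$
The law of $V_0$ is held fixed. An estimator of $(\varphi(\alpha_r))_{r\le p}$ is *regular* at $\varphi$ if its error under $\varphi_{h/\sqrt n}$, multiplied by $\sqrt n$, has one and the same limit law for all $l$, all $x_j$ and all $h\in[0,\infty)^{l+1}$.

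**Theorem 7.** *At every $\varphi$ in the model and for all $\alpha_1,\dots,\alpha_p>0$, the estimator $(\hat\varphi_n(\alpha_r))_{r\le p}$ is regular. The limit law of any regular estimator based on $V_0,\dots,V_n$ is the convolution of $\mathrm N\big(0,(\Sigma(\alpha_r,\alpha_{r'}))_{r,r'}\big)$ with a probability measure.*

*Proof.* We use Lemma 8 below, and put $x_0=0$. The likelihood ratio of one transition from $v$ is the conditional expectation, given $D$, of the likelihood ratio of $(A,U)$. At $t=h/\sqrt n$ it therefore equals $1+n^{-1/2}\sum_jh_j\bar S_{x_j}(v,D)$, plus a centered remainder of $L^2$-norm $O(1/n)$ uniformly in $v$.

By Lemma 2, the ergodic theorem and a Taylor expansion of the logarithm, the log-likelihood ratio of the data is
$$h^\top\Xi_n-\tfrac12h^\top Ih+o_{\mathbb P}(1),\qquad\Xi_n=n^{-1/2}\sum_{i=1}^n\big(\bar S_{x_j}(V^*_{i-1},D^*_i)\big)_{j=0}^l .$$
Here $I$ is the Gram matrix of the $\bar S_{x_j}$, and $\Xi_n\to_{\rm d}\mathrm N(0,I)$. By the chain rule,
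$$\partial_{t_j}\varphi_t(\alpha)|_{t=0}=\dot\theta_{S_{x_j}}(\eta_\alpha)=\mathrm E[k^*_{\eta_\alpha}\bar S_{x_j}].$$
Regularity of $\hat\varphi_n$ now follows from (13) and Le Cam's third lemma.

For the lower bound we use the classical analytic continuation proof of the convolution theorem. Along a subsequence, the normalized error of a regular estimator and $\Xi_n$ converge jointly under $\varphi$, say to $(W,\Xi)$. For $u\in\mathbb R^p$ put $k=\sum_ru_rk^*_{\eta_{\alpha_r}}$ and $d_j=\mathrm E[k\bar S_{x_j}]$. Regularity and the third lemma give
$$\mathrm Ee^{\mathrm iu^\top W}=\mathrm E\exp\big(\mathrm iu^\top W-\mathrm ih^\top d+h^\top\Xi-\tfrac12h^\top Ih\big),\qquad h\in[0,\infty)^{l+1}.$$
The right-hand side is entire in $h$, so the identity holds for complex $h$. Take $h=-\mathrm iI^+d$, where $I^+$ is the pseudo-inverse. Since $d$ is linear in $u$, we find that
$$u\mapsto e^{d^\top I^+d/2}\,\mathrm Ee^{\mathrm iu^\top W}$$
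is a characteristic function.

The number $d^\top I^+d$ is the squared norm of the projection of $k$ on the span of the $\bar S_{x_j}$. By Lemma 8 and separability, these spans can be chosen to increase to a dense subspace of $\mathcal T$. Then $d^\top I^+d\to\mathrm Ek^2$, and Lévy's continuity theorem proves the claim. ∎

**Lemma 8.** *There are scores $S_x\in\mathcal S$, $x\ge0$, such that the likelihood ratio of $(A,U)$ under (16) is $1+t_0S_0+\sum_{j\ge1}t_jS_{x_j}+O(|t|^2)$ in $L^2$. Their span is dense in $\mathcal S$. The closed span of $\{S_x:x>0\}$ is $\mathcal S$ if $F\{0\}=0$, and otherwise it is*
$$\mathcal S_0=\{S\in\mathcal S:\ a_S=-\psi h_S(0)\}.$$

*Remark 2.* If $X$ has a Brownian component, then $F\{0\}=0$ and added jumps alone give the bound. Knowing the output rate and the Brownian variance then does not lower it.

## 4 The intermediate estimation step

### 4.1 A closed-form estimator for stable queues

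Define
$$\Lambda(\beta,\alpha)=\frac1n\sum_{i=1}^ne^{-\beta V_{i-1}-\alpha V_i},\qquad r_\alpha=\frac{\Lambda(1,\alpha)}{\Lambda(0,\alpha)},\qquad d_\alpha=\frac\xi\alpha\big(r_\alpha\Lambda(\alpha,0)-\Lambda(\alpha+1,0)\big),$$
and
$$\check\ell_n=\frac{d_2-d_1}{r_2-r_1},\qquad\check\varphi_n(\alpha)=\frac{\alpha\,\check\ell_n}{\Lambda(\alpha,0)}.\tag{17}$$
If $\check\ell_n>0$, let $\check\psi_n$ be the unique root of $\check\varphi_n=\xi$. Otherwise put $\check\psi_n=1$. The statistic $\check\ell_n$ estimates the rate at which capacity is lost. It takes the place of the fraction of empty observations used in [14].

**Theorem 9.** *If $\mathrm EX(1)<0$, then $\check\psi_n$ and $\check\varphi_n(\alpha_1),\dots,\check\varphi_n(\alpha_p)$ are strongly consistent and jointly asymptotically normal at rate $\sqrt n$.*

*Proof.* We first derive three identities that hold at any load. By (1) and (2), or by the transform formula of [9],
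$$Z_i(\alpha)=(\xi-\varphi(\alpha))e^{-\alpha V_i}-\xi e^{-\alpha V_{i-1}}+\frac{\xi\alpha}\psi e^{-\psi V_{i-1}}$$
is a bounded martingale difference. With $\ell_n=\xi\Lambda(\psi,0)/\psi$, direct expansion gives
$$\frac1{\alpha n}\sum_{i=1}^n(e^{-V_{i-1}}-r_\alpha)Z_i(\alpha)=d_\alpha-r_\alpha\ell_n+\frac\xi\psi\Lambda(1+\psi,0).$$
The last term does not depend on $\alpha$. Hence, when $r_1\ne r_2$,
$$(r_2-r_1)(\check\ell_n-\ell_n)=\frac1n\sum_{i=1}^n\Big[\tfrac12(e^{-V_{i-1}}-r_2)Z_i(2)-(e^{-V_{i-1}}-r_1)Z_i(1)\Big].\tag{18}$$
Summing the $Z_i(\alpha)$ themselves gives, uniformly for bounded $\alpha$,
$$\varphi(\alpha)\Lambda(\alpha,0)=\alpha\ell_n-\frac1n\sum_{i=1}^nZ_i(\alpha)+O(1/n).\tag{19}$$

Next let
$$p_\alpha(v)=\int e^{-\alpha y}P(v,dy)=L(\alpha)e^{-\psi v}\Big(1+\int_0^v\psi e^{(\psi-\alpha)w}dw\Big).$$
Up to a constant factor, $p_2(v)/p_1(v)$ is the average of $e^{-w}$ over $[0,v]$ under the measure $\delta_0+\psi e^{(\psi-1)w}dw$. It is therefore strictly decreasing. So
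$$\kappa(v,v')=\tfrac12(e^{-v}-e^{-v'})\big(p_2(v)p_1(v')-p_1(v)p_2(v')\big)$$
is continuous, non-negative, and positive off the diagonal. Replacing $e^{-\alpha V_i}$ by $p_\alpha(V_{i-1})$ changes $\Lambda$ by an average of bounded martingale differences. With $\mu=\mu_{\{1,\dots,n\}}$ this yields
$$(r_2-r_1)\Lambda(0,1)\Lambda(0,2)=\iint\kappa\,d\mu\,d\mu+O_{\mathbb P}(n^{-1/2}).\tag{20}$$

Now assume stability. Each $\Lambda(\beta,\alpha)$ has a positive almost sure limit. The limit of $r_2-r_1$ is positive by (20), since $\pi\ge c(\pi)F$ is not a point mass. By (18) and (19), the errors $\check\ell_n-\ell_n$ and $\check\varphi_n(\alpha)-\varphi(\alpha)$ are, up to $O(1/n)$, linear combinations of averages of bounded martingale differences, with almost surely convergent coefficients.

The same holds for $\check\psi_n-\psi$, by the mean value theorem. Indeed, the function $x\mapsto\check\ell_nx-\xi\Lambda(x,0)$ vanishes at $\check\psi_n$, equals $\psi(\check\ell_n-\ell_n)$ at $\psi$, and has a derivative that is at least $\check\ell_n$ and converges locally uniformly. The ergodic theorem and the martingale central limit theorem finish the proof. ∎

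### 4.2 Arbitrary load

When most observations are large we use a growing version of the threshold in [16, Sec. 5]. Let $\tau=\log^2m$ and $\mathcal I=\{i\le m:V_{i-1}>\tau\}$. Define
$$\tilde\psi=\begin{cases}\log\dfrac{\#\{i\in\mathcal I:D_i\le0\}}{\#\{i\in\mathcal I:D_i\le-1\}},&|\mathcal I|\ge m/2,\\[8pt]\check\psi_m,&|\mathcal I|<m/2,\end{cases}$$
with $\tilde\psi=1$ if this is not a positive number.

To estimate $F$, put
$$w_v(t)=\mathrm Ee^{-\mathrm it(A\wedge v)}=\frac{\psi+\mathrm it\,e^{-(\psi+\mathrm it)v}}{\psi+\mathrm it}.$$
For a distribution $G$ on $[0,\infty)$ with characteristic function $\phi_G$, let
$$\mathcal C(G)=\int_{\mathbb R}\Big|\frac1m\sum_{j=m+1}^{2m}\overline{\tilde w_{(j)}(t)}\big(e^{\mathrm itD_j}-\tilde w_{(j)}(t)\phi_G(t)\big)\Big|^2\frac{dt}{1+t^2}.$$
This is weakly continuous in $G$. Let $\tilde F$ be the first member of a fixed weakly dense sequence of distributions for which $\mathcal C\le\inf\mathcal C+1/m$.

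**Proposition 10.** *For every $\varphi$ in the model, $\rho=O_{\mathbb P}(m^{-1/2}\log^6m)$. In particular, (5) holds with probability tending to one.*

The proof is in Appendix C.

## 5 Subordinator input with known output rate

Suppose it is known that $X(t)+t$ is a driftless subordinator, as in [16, Sec. 4] and [14]. Then (1) gives $\psi F\{0\}=\xi$. The indicator of an empty observation, $Y=\mathbf 1\{D=-v\}$, therefore has mean $p(v)=\xi e^{-\psi v}/\psi$.

To use this information, let a weight be a pair $(k,\zeta)\in H^3(\mathbb R)\times\mathbb R$, acting as $k(D)+\zeta Y$. Its mean is $\mathrm E_vk(D)+\zeta p(v)$, and its variance is
$$\mathrm{Var}_vk(D)+2\zeta p(v)\big(k(-v)-\mathrm E_vk(D)\big)+\zeta^2p(v)(1-p(v)).$$
Put $J_v(k,\zeta)=J_vk+(\zeta\,\partial_\psi p(v),0)$. Insert $(\tilde\psi,\tilde F)$ in these three formulas and run (8)–(10) with the product norm. If the estimated variance plus $\frac\epsilon2\|\cdot\|_3^2$ is not a non-negative form, take the weight and $z_i$ to be zero. Call the resulting estimator $\hat\varphi_n^0$.

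Let $k^0_\gamma$ be the projection of $k^*_\gamma$ on the closure of $\{\bar S:S\in\mathcal S_0\}$, and let $\Sigma_0(\alpha,\beta)=\mathrm E[k^0_{\eta_\alpha}k^0_{\eta_\beta}]$.

**Theorem 11.** *In this model, Theorems 4 and 7 hold for $\hat\varphi^0_n$ with $\Sigma_0$ in place of $\Sigma$, where regularity refers to the perturbations (16) with $t_0=0$. If the queue is unstable, then $\Sigma_0=\Sigma$.*

*Proof.* Three points in the earlier arguments need checking.

*Lemma 6.* The first two $\psi$-derivatives of $p(v)$ are bounded uniformly in $v$, so the bounds (24) in Appendix B remain valid. The corrections supplied by Lemma 12 are used with $\zeta=0$. Since $Y=\mathbf 1\{A\ge v,U=0\}$, for $S\in\mathcal S_0$ we have
$$\mathrm{Cov}_v(Y,S)=p(v)\big(h_S(0)-a_Sv\big)=a_S\,\partial_\psi p(v).$$
So (11), and with it Lemma 6, holds for $S\in\mathcal S_0$.

*Approximation of $k_\gamma^0$.* We have $\mathrm E[k^0_\gamma S]=\dot\theta_S(\gamma)$ for $S\in\mathcal S_0$. Taking $a_S=h_S(0)=0$ shows that $\mathrm E[k^0_\gamma\mid U]-g(U)$ is constant on $\{U>0\}$.

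In the stable case $\mathrm E[Y\mid U]=c(\pi)\mathbf 1\{U=0\}$ with $c(\pi)>0$. Hence for some $\zeta$ and $a'$, the variable $k_\gamma^0-\zeta Y$ plus a constant represents $(a',g)$. Testing against a score in $\mathcal S_0$ with $a_S\ne0$ gives $a=a'+\zeta\int\partial_\psi p\,d\pi$. Lemma 5, applied to $(a',g)$, now provides the smooth weights $(\bar k,\zeta)$ required in Step 1.

In the unstable case $\mathrm E[k_\gamma^0\mid U=u]$ is continuous in $u\ge0$, so it differs from $g$ by a constant everywhere. The same test shows that $k^0_\gamma+\int g\,dF$ represents $\gamma$. Thus $k^0_\gamma=k^*_\gamma$, and Lemma 5 applies directly.

*Equicontinuity.* In Step 2, subtract $\psi(1-L(\alpha))(1/\psi-A)$ from $S^\alpha$, so that it lies in $\mathcal S_0$. This adds $(1-L(\alpha))O_{\mathbb P}(1)$ to $G_n$, a term that is asymptotically equicontinuous and is negligible on $[0,\alpha_n]$. The two variation bounds acquire the terms $C(1-L(\alpha))^2$ and $CL'(\alpha)^2$. The argument then applies with the integrable function $\omega(\alpha)=\alpha^{-1/2}+|L'(\alpha)|$.

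Regularity and the lower bound follow as before, using the last assertion of Lemma 8. ∎

## 6 Discussion and concluding remarks

The exponent of a spectrally-positive net input can be estimated from Poisson samples of the workload at the parametric rate and with optimal covariance, whatever the load.

*Relation with previous work.* The gain in variance can be arbitrarily large even for the M/M/1 queue. Take unit mean job size, load $\lambda$ and $\alpha=1$. The variance formula of [14, Sec. 5] is then asymptotic to $(3+4\xi)/(32(1-\lambda))$ as $\lambda\uparrow1$. By Proposition 3(b), $\Sigma_0(1,1)\le\Sigma(1,1)$ stays bounded.

*Future research.* Our results are asymptotic. The exponents in (8) were chosen to simplify the proofs, and we have not studied finite-sample performance. Efficiency refers to the data $V_0,\dots,V_n$. If the sampling epochs are also recorded, Theorem 4 still applies, but the information bound may be lower.

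## Appendix A. Proofs for Section 2

*Proof of Lemma 1.* (a) The law of $X(1)$ is unbounded above. So for some $M'$ the event
$$\Big\{X(1)\ge M,\ X(1)-\inf_{t\le1}X(t)\le M'\Big\}$$
has probability $\delta>0$. On this event, a workload started at $z$ satisfies $z+M\le V(1)\le z+M'$. As there are no negative jumps, the workload then hits $z+x$ within a further exponential time with probability at least $e^{-\psi M'}$. The strong Markov property and lack of memory give $P(z,\cdot)\ge\delta e^{-\xi-\psi M'}P(z+x,\cdot)$.

(b) Let $\sigma^2$ and $\nu$ be the Gaussian coefficient and Lévy measure of $X$. Inserting the Lévy–Khintchine formula in (1) gives
$$\frac1{L(\alpha)}=1+\frac\psi\xi\left(\frac{\sigma^2\alpha}2+\int_0^\infty(1-e^{-\alpha u})\int_{(u,\infty)}e^{-\psi(x-u)}\nu(dx)\,du\right).$$
The term added to 1 is the Laplace exponent of a subordinator with absolutely continuous Lévy measure, which proves the first claim. Given at least one jump, the value of this subordinator is absolutely continuous. Given no jump, its value at an exponential time is zero or exponentially distributed.

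Right-continuity of the subordinator puts $0$ in the support of $F$. By (2), the support of $P(v,\cdot)$ then contains $[0,v]$. By (a), so does that of $F$.

(c) The martingale $\sum_{i\in B}(\mathbf 1\{V_i\in K\}-P(V_{i-1},K))$ is at most $1+|B|(\mu_B(K)-F(K)c(\mu_B))$. On the event in question it is at most $1-\frac12F(K)|B|^{2/3}$, and $F(K)>0$ by (b). Apply Azuma's inequality. ∎

*Proof of Lemma 2.* In the stable case, use the coupling and the ergodic theorem. In the unstable case, $V_i\to_{\mathbb P}\infty$ gives $\mathrm{Var}_{(i)}f\to\mathrm{Var}_\infty f$ in $L^1$ and $\mathrm E\delta_i^2\to0$. For centered $f$ the $\delta_i$ are martingale differences, and the claims follow.

For the last assertion we may assume $|S|\le1$, since conditional expectation contracts $L^2$. Write $\bar S(v,D)=\mathrm E_v[S\mid D]$, with $|\bar S|\le 1$. The measures $\mathrm P_v(D\in\cdot)$ and $\mathrm E_v[S;D\in\cdot]$ are within $2e^{-\psi v}$ of their values at $v=\infty$ in total variation norm. Hence $\mathrm E_v|\bar S(v,D)-\bar S(\infty,D)|\le4e^{-\psi v}$. Also $U-A\wedge v=U-A$ outside an event of probability $e^{-\psi v}$. Boundedness now gives convergence in $L^2$. ∎

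## Appendix B. Proofs for Section 3

The function
$$b(v)=\frac{\mathrm E\big[e^{-(v-A)^+}(1/\psi-A)\big]}{\mathrm Ee^{-(v-A)^+}}$$
is continuous and vanishes at $0$. It is negative for $v>0$, because $e^{-(v-A)^+}$ is a non-constant, non-decreasing function of $A$. So we can fix $v_1\in(0,1)$ such that, with $K_1=[0,v_1]$, $K_2=[1,2]$ and $C_1$ from Lemma 1(a),
$$C_1(1-e^{-\psi v_1})\le\tfrac14,\qquad\min_{K_1}b>\max_{K_2}b.\tag{21}$$

**Lemma 12.** *Let $s\in\{3,4\}$ and let $\mu$ be a probability measure on $[0,\infty]$. The constants below do not depend on $\mu$.*

(a) *There is a bounded linear map $J^-:\mathbb G^{s+1}\to H^s(\mathbb R)$ with $J_\infty J^-\gamma=\gamma$.*

(b) *Suppose $w=\min_j\mu(K_j)>0$. For $\gamma=(a,g)\in\mathbb G^s$ there is a bounded measurable family $k_v\in H^s(\mathbb R)$, zero for $v>2$, with $\int J_vk_v\,d\mu=\gamma$ and*
$$\int\|k_v\|_s^2\,d\mu\le\frac Cw\|\gamma\|_s^2,\qquad\int\mathrm E_vk_v(D)^2\,d\mu\le\frac Cw\Big(a^2+\int g^2dF\Big).$$

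(c) *Suppose $\mu(K_j)\ge\frac12F(K_j)c(\mu)$ for $j=1,2$. For $\gamma\in\mathbb G^4$ there is a family with $\int J_vk_v\,d\mu=\gamma$ and $\int\|k_v\|_3^2\,d\mu\le C\|\gamma\|_4^2$.*

*Proof.* (a) Extend $g$ and put $k=g+g'/\psi$. Integration by parts gives $\mathrm Ek(u-A)=g(u)$. If $f$ vanishes on $(0,\infty)$ and $\int f(x)e^{\psi x}dx=0$, then
$$J_\infty f=\Big(\psi L(\psi)\int xf(x)e^{\psi x}dx,\ 0\Big).\tag{22}$$
Fix $\varrho\in C_c^\infty(-\infty,0)$ with integral one. Adding to $k$ a multiple of $e^{-\psi x}\varrho'(x)$ makes the first component equal to $a$.

(b) For $h\in H^s(0,\infty)$, the second component of $J_v[h(\cdot+v)]$ is
$$N_vh(u)=e^{-\psi v}h(u)+\mathrm E\big[h(u+v-A);A<v\big].$$
Left shifts contract $H^s(0,\infty)$, and $e^{-\psi v}\ge\frac34$ on $K_1$. By the Neumann series, $N_v$ is invertible for $v\in K_1$, with $\|N_v^{-1}\|\le2$.

Let $h_v=N_v^{-1}g$. By Cauchy–Schwarz, Lemma 1(a) and (21),
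$$\tfrac34\|h_v\|_{L^2(F)}\le\|g\|_{L^2(F)}+(1-e^{-\psi v})^{1/2}\|h_v\|_{L^2(P(v,\cdot))}\le\|g\|_{L^2(F)}+\tfrac12\|h_v\|_{L^2(F)} .$$
Hence $\|h_v\|_{L^2(P(v,\cdot))}\le C\|g\|_{L^2(F)}$. The family
$$k^{(1)}_v=\frac{\mathbf 1_{K_1}(v)}{\mu(K_1)}\,h_v(\cdot+v)$$
satisfies both bounds, and $\int J_vk_v^{(1)}d\mu=(a_1,g)$ with $|a_1|\le C\|g\|_{L^2(F)}$.

To correct the first component, let $h$ be the extension of $e^{-y}$ and put
$$k_v^{(2)}=\frac{h(\cdot+v)}{\mathrm Ee^{-(v-A)^+}}\left(\frac{\mathbf 1_{K_1}(v)}{\mu(K_1)}-\frac{\mathbf 1_{K_2}(v)}{\mu(K_2)}\right).$$
The operator $J_v$ maps the first factor to $(L(1)b(v),e^{-\,\cdot})$. So $\int J_vk^{(2)}_vd\mu=(\lambda,0)$, where $\lambda\ge1/C$ by (21). Also $\int\|k_v^{(2)}\|_s^2d\mu\le C/w$. Take $k=k^{(1)}+(a-a_1)k^{(2)}/\lambda$.

(c) For every $\mu$, (7) and Jensen's inequality give
$$\Big\|\gamma-\int J_vJ^-\gamma\,\mu(dv)\Big\|_3\le C\sqrt{c(\mu)}\,\|\gamma\|_4 .\tag{23}$$
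If $c(\mu)=0$ we are done. Otherwise add to $J^-\gamma$ the family from (b) for this residual, and use $w\ge c(\mu)/C$. ∎

*Proof of Lemma 5.* In the stable case $\pi\ge c(\pi)F$, so Lemma 12(b) applies with $\mu=\pi$ and gives existence. Given a representer $k$, approximate it within $\delta$ in $L^2$ by $f\in C_c^\infty(\mathbb R^2)$. The residual $(a_1,g_1)=\gamma-\int J_vf(v,\cdot)\,d\pi$ lies in $\mathbb G^4$ and satisfies
$$a_1=\mathrm E[(k-f)(1/\psi-A)],\qquad g_1(U)=\mathrm E[k-f\mid U].$$
Thus $a_1^2+\int g_1^2\,dF\le C\delta^2$. Adding the family from Lemma 12(b) removes the residual at an $L^2$-cost of $C\delta$.

In the unstable case $J^-\gamma\in H^4(\mathbb R)$ is a representer, so it suffices to treat a representer $f$ of zero. The function
$$u\mapsto\mathrm Ef(u-A)=\psi e^{-\psi u}\int_{-\infty}^uf(x)e^{\psi x}dx$$
is continuous and vanishes $F$-almost everywhere. By Lemma 1(b) it vanishes on $[0,\infty)$. Together with (22), this shows that the representers of zero are exactly the square-integrable functions that vanish almost everywhere on $(0,\infty)$ and are orthogonal to $1$ and $x$ in $L^2((-\infty,0),e^{\psi x}dx)$.

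On $(-\infty,0)$ the density of $D$ is $\psi L(\psi)e^{\psi x}$. The space $C_c^\infty(-\infty,0)$ is dense in this $L^2$ space, and imposing finitely many continuous linear constraints preserves density. ∎

*Proof of Lemma 6.* Let $\Omega_n$ be the event that (5) holds and that the event in Lemma 1(c) occurs for no block, with $K=K_1$ or $K_2$. A union bound gives $\mathrm P(\Omega_n)\to1$. We work on $\Omega_n$, with $n$ large.

*Step 1: effect of the intermediate estimator.* Uniformly in $v$,
$$\begin{gathered}\|(\tilde J_v-J_v)k\|_3\le C\rho\|k\|_3,\qquad|\widetilde{\mathrm{Var}}_vk(D)-\mathrm{Var}_vk(D)|\le C\rho\|k\|_3^2,\\ \big|\mathrm E_vk(D)-\tilde{\mathrm E}_vk(D)-(\theta-\tilde\theta)(\tilde J_vk)\big|\le C\rho^2\|k\|_3 .\end{gathered}\tag{24}$$
Indeed, $\mathrm E_vk(D)$ is the $F$-integral of $\int_0^\infty k(\cdot-x\wedge v)\psi e^{-\psi x}dx$. This function and its first two $\psi$-derivatives have $H^3$-norm at most $C\|k\|_3$, locally uniformly in $\psi$. Taylor's formula, applied also to $k^2$, gives (24). As $\rho=o(\epsilon)$,
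$$q_i(k,z)\ge\mathrm{Var}_{(i)}k(D)+\tfrac\epsilon2\|k\|_3^2+\epsilon^{-1}\|z\|_3^2 .$$

*Step 2: a deterministic inequality.* Write $y_i=(k_i,z_i)$ and $\Gamma_i(k,z)=\tilde J_{(i)}k+z$. Let $y_i^\circ$ be any sequence, which may depend on the future, and put $W_i=\sum_{2m<j\le i}(\gamma-\Gamma_jy_j^\circ)$. We claim that
$$\sqrt n\sum_iq_i(y_i)+\|Q_n-W_n\|_3^2\le\sqrt n\sum_iq_i(y_i^\circ)+\sum_i\|W_i\|_3^2 .\tag{25}$$
Let $f_i=\Gamma_i(y_i-y_i^\circ)$. Convexity and the first-order condition in (8) give
$$\sqrt n\,\big(q_i(y_i)-q_i(y_i^\circ)\big)\le2\langle Q_i,f_i\rangle_3 .$$
Since $Q_{i-1}-W_{i-1}=Q_i-W_i+f_i$,
$$2\langle Q_i,f_i\rangle_3=\|Q_{i-1}-W_{i-1}\|_3^2-\|Q_i-W_i\|_3^2-\|f_i\|_3^2+2\langle W_i,f_i\rangle_3 .$$
The last two terms add up to at most $\|W_i\|_3^2$. Summation proves (25).

*Step 3: weights chosen with hindsight.* For each block put $r_B=\gamma-\int J_v\bar k_v\,d\mu_B$, so that $\|r_B\|_4\le CH$. If $c(\mu_B)\ge|B|^{-1/3}$, apply Lemma 12(c) to $r_B$. Otherwise use $J^-r_B$ and (23). In both cases we obtain functions $k_i^B$, $i\in B$, with
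$$\frac1{|B|}\sum_{i\in B}\|k_i^B\|_3^2\le C\|r_B\|_4^2,\qquad\Big\|r_B-\frac1{|B|}\sum_{i\in B}J_{(i)}k_i^B\Big\|_3\le Cn^{-1/30}\|r_B\|_4 .$$
For $i\in B$ put
$$k_i^\circ=\bar k_{V_{i-1}}+k_i^B,\qquad z_i^\circ=\gamma-\frac1{|B|}\sum_{j\in B}\tilde J_{(j)}k_j^\circ .$$
By (24), $\|z_i^\circ\|_3\le Cn^{-1/30}H$. The sums $W_i$ vanish at the end of each block, so $\|W_i\|_3\le Cn^{1/5}H$. Divide (25) by $N\sqrt n$ and note that $\epsilon+\epsilon^{-1}n^{-1/15}+n^{-1/10}\le3n^{-1/60}$. This gives
$$\frac1N\sum_iq_i(k_i,z_i)+\frac{\|Q_n\|_3^2}{N\sqrt n}\le\frac1N\sum_i\mathrm{Var}_{(i)}k_i^\circ(D)+Cn^{-1/60}H^2 .\tag{26}$$

*Step 4: proof of (14).* With $\bar k=0$, the right-hand side of (26) is at most $C\|\gamma\|_4^2$. Since $\gamma-N^{-1}\sum_i\tilde J_{(i)}k_i=N^{-1}(Q_n+\sum_iz_i)$, it follows that
$$\frac1N\sum_i\|k_i\|_3\le Cn^{1/40}\|\gamma\|_4,\qquad\Big\|\gamma-\frac1N\sum_i\tilde J_{(i)}k_i\Big\|_3\le Cn^{-1/40}\|\gamma\|_4 .\tag{27}$$
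By (9) and (24),
$$\hat\theta_n(\gamma)-\theta(\gamma)-\frac{M_n(\gamma)}{\sqrt N}=(\tilde\theta-\theta)\Big(\gamma-\frac1N\sum_i\tilde J_{(i)}k_i\Big)+O\Big(\frac{\rho^2}N\sum_i\|k_i\|_3\Big).$$
Now (5) and (27) give (14).

*Step 5: proof of (15).* By Step 3, (24) and (27), the averages of $J_{(i)}k_i$ and of $J_{(i)}k_i^\circ$ are both within $Cn^{-1/40}H$ of $\gamma$ in $\mathbb G^3$. By (11),
$$\Big|\frac1N\sum_i\mathrm{Cov}_{(i)}\big(k_i(D)-k_i^\circ(D),s\big)\Big|\le Cn^{-1/40}H(\mathrm ES^2)^{1/2}.$$
Combining this with (26),
$$\frac1N\sum_i\mathrm{Var}_{(i)}(k_i(D)-s)\le\frac1N\sum_i\mathrm{Var}_{(i)}(k_i^\circ(D)-s)+Cn^{-1/60}(H^2+\mathrm ES^2).$$
Since $N^{-1}\sum_i\|k_i^\circ-\bar k_{V_{i-1}}\|_\infty^2\le CR_n^2$, (15) follows. ∎

*Proof of Proposition 3.* (a) By the description of the representers of zero in the proof of Lemma 5, $\mathcal T$ consists of the centered square-integrable functions of $D$ that are affine on $(-\infty,0)$. For $\alpha<\psi/2$, (1) shows that $\xi\Phi_\alpha^{-2}e^{-\alpha D}$ represents $\eta_\alpha$. For $\alpha,\beta<\psi/2$,
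$$\mathrm{Cov}(e^{-\alpha D},e^{-\beta D})=\Phi_{\alpha+\beta}-\Phi_\alpha\Phi_\beta .$$
The event $\{D<0\}$ has probability $L(\psi)$, and on it $-D$ is exponential with rate $\psi$. In terms of the orthonormal Laguerre polynomials $\mathsf L_j$,
$$e^{\alpha x}=\frac\psi{\psi-\alpha}\sum_{j\ge0}\Big(\frac{-\alpha}{\psi-\alpha}\Big)^j\mathsf L_j(\psi x).$$
Projection removes the terms with $j\ge2$, whose contribution to the covariance is
$$L(\psi)\,\frac{\psi}{\psi-\alpha-\beta}\Big(\frac{\alpha\beta}{(\psi-\alpha)(\psi-\beta)}\Big)^2 .$$
This gives the formula for small arguments. It extends by analyticity, because $\alpha\mapsto\eta_\alpha$ is real-analytic and $\gamma\mapsto k_\gamma^*$ is bounded and linear.

(b) Lemma 12(c) with $\mu=\pi$ gives $\Sigma(\alpha,\alpha)\le C\|\eta_\alpha\|_4^2$. Only the Sobolev bounds of Lemma 12 enter here. For those, the first condition in (21) can be relaxed to $e^{-\psi v_1}\ge\frac34$, with $|a_1|$ bounded through the supremum norm. The constant is then a locally bounded function of the positive numbers $\psi$, $L(1)$, $L(\psi)$, $F(K_1)$ and $F(K_2)$.

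If $\varphi_j\to\varphi$, then $\psi_j\to\psi$, and $F_j\to F$ weakly by (1). One choice of $v_1$ serves for all large $j$, and $\liminf_jF_j(K_r)>0$ for $r=1,2$ by Lemma 1(b). The claim follows. ∎

The proof of Lemma 8 needs the following uniqueness property.

**Lemma 13.** *Suppose $\int_0^M\mathrm E|f(U+w)|\,dw<\infty$ for all $M$, and $\mathrm Ef(U+w)=0$ for almost every $w>0$. Then $f=0$ almost everywhere on $(0,\infty)$.*

*Proof.* By Lemma 1(b), $F=\int_0^\infty e^{-t}\lambda_t\,dt$, where $(\lambda_t)$ is the convolution semigroup of a subordinator. Let $\varrho$ be continuous with support in $[\delta,M]$, where $\delta>0$, and put $I(t)=\int f(y)(\varrho*\lambda_t)(y)\,dy$. By Fubini's theorem, for every $r\ge0$,
$$\int_r^\infty e^{-t}I(t)\,dt=e^{-r}\int(\varrho*\lambda_r)(w)\,\mathrm Ef(U+w)\,dw=0 .$$
So $I(t)=0$ for almost every $t$.

Choose $r>0$ such that $\lambda_r[0,\delta]\ge\frac12$ and $|f|\,(\mathbf 1_{[0,M]}*\lambda_r)$ is integrable. For $t\le r$ we have $|\varrho|\le2\|\varrho\|_\infty\mathbf 1_{[0,M]}*\lambda_{r-t}$, and hence $|\varrho*\lambda_t|\le2\|\varrho\|_\infty\mathbf 1_{[0,M]}*\lambda_r$. Dominated convergence as $t\downarrow0$ gives $\int f\varrho=0$. ∎

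*Proof of Lemma 8.* Sampling the queue with exponent $\varphi_t$ at rate $\xi$ is the same as adding the jumps to $X$ and sampling at rate $(1-t_0)\xi$. Write $\Theta_xf=f(\cdot+x)$. The added jumps perturb the generator by the bounded operator $\sum_{j\ge1}t_j(\Theta_{x_j}-\mathrm{Id})$. The resolvent expansion therefore gives, for small $t$,
$$P_t=(1-t_0)\sum_{r\ge0}P(\Pi_tP)^r,\qquad\Pi_t=t_0\,\mathrm{Id}+\frac1\xi\sum_{j\ge1}t_j(\Theta_{x_j}-\mathrm{Id}).$$
By Lemma 1(a), $|\Pi_tP|\le C|t|P$ as kernels.

For a queue started empty, $P^{r+1}(0,\cdot)$ has $F$-density $\mathrm E[(\xi T_1)^r/r!\mid V_1]$. Its $L^2(F)$-norm is at most $\sqrt{(2r)!}/r!\le2^r$. So the series for the $F$-density of $F_t=P_t(0,\cdot)$ converges in $L^2(F)$, and equals one plus a term linear in $t$ plus $O(|t|^2)$. The root $\psi_t$ is smooth in $t$ by the implicit function theorem. Independence of $A$ and $U$ now gives the stated expansion. For $x>0$ and $h\in L^2(F)$ it shows that
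$$a_{S_x}=\frac{1-e^{-\psi x}}{\varphi'(\psi)},\qquad\int h\,h_{S_x}\,dF=\frac1\xi\,\mathrm E\big[Ph(U+x)-Ph(U)\big].$$

Let $S=a(1/\psi-A)+h(U)\in\mathcal S$ be orthogonal to every $S_x$ with $x>0$, and put $f=Ph$. By Lemma 1(a), $P|h|$ is finite everywhere. Also $\mathrm E|f(U+x)|$ is locally bounded in $x$, since $P^2(0,\cdot)$ has a square-integrable $F$-density. By (2),
$$e^{\psi z}f(z)=\mathrm Eh(U)+\int_0^z\psi e^{\psi w}\,\mathrm Eh(U+w)\,dw,\tag{28}$$
so $f$ is continuous.

Orthogonality reads $\mathrm Ef(U+x)=c_0+(a/\psi)L(\psi)e^{-\psi x}$ for a constant $c_0$. Lemma 13 gives $f(z)=c_0+(a/\psi)e^{-\psi z}$. By (28), $\mathrm Eh(U+w)=c_0$ for almost every $w$. Lemmas 13 and 1(b) then give $h=c_0+\zeta\mathbf 1_{\{0\}}$ $F$-almost everywhere, for some $\zeta$. Evaluating $f(0)$ gives $a=\psi\zeta F\{0\}$. Thus $S$ is a multiple of
$$S^\dagger=\psi F\{0\}(1/\psi-A)+\mathbf 1\{U=0\}-F\{0\}.$$

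If $F\{0\}=0$, then $S^\dagger=0$ and we are done. Otherwise, for any score $S'$,
$$\psi\,\mathrm E[S^\dagger S']=F\{0\}\big(a_{S'}+\psi h_{S'}(0)\big)$$
is the derivative of $\psi F\{0\}$ in direction $S'$. By (1), $\psi F\{0\}=\xi\lim_{\alpha\to\infty}\alpha/\varphi(\alpha)$, which the perturbation (16) multiplies by $1-t_0$. So $S^\dagger$ is orthogonal to every $S_x$ with $x>0$, but not to $S_0$. Both density statements follow. ∎

## Appendix C. Proofs for Section 4

*Proof of Proposition 10.* Put $\delta_m=\tau^3m^{-1/2}$. We first show that $\tilde\psi-\psi=O_{\mathbb P}(\delta_m)$.

*The event $|\mathcal I|\ge m/2$.* With probability tending to one, $A_i\le\tau$ for all $i\le m$. Then $D_i=U_i-A_i$ for $i\in\mathcal I$. For $x\ge0$ we have $\mathrm P(U-A\le-x)=L(\psi)e^{-\psi x}$. Since membership of $\mathcal I$ is predictable, for $x\in\{0,1\}$,
$$\#\{i\in\mathcal I:U_i-A_i\le-x\}=|\mathcal I|\,L(\psi)e^{-\psi x}+O_{\mathbb P}(\sqrt m).$$
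On this event, therefore, $\tilde\psi-\psi=O_{\mathbb P}(m^{-1/2})$.

*The event $|\mathcal I|<m/2$.* We use (18)–(20) with sample size $m$. The inequalities below hold on this event outside a set of vanishing probability.

We have $\Lambda(1/\tau,0)\ge1/(2e)$. Moreover $|\varphi(\alpha)|\ge\alpha^2/C$ for small $\alpha$. This is clear if $\varphi'(0+)\ne0$, and otherwise it follows from $\varphi''\ge\varphi''(1)>0$ on $(0,1]$. So (19) at $\alpha=1/\tau$ gives $\ell_m\ge1/(C\tau)$.

Since $\ell_m=\xi c(\mu)/\psi$, Lemma 1(c) gives $\mu(K_j)\ge1/(C\tau)$ for $j=1,2$. Then (20) gives $r_2-r_1\ge1/(C\tau^2)$. As $0\le r_\alpha\le1$, (18) yields $\check\ell_m-\ell_m=O_{\mathbb P}(\tau^2m^{-1/2})$. As in the proof of Theorem 9,
$$|\check\psi_m-\psi|\le\psi\,|\check\ell_m-\ell_m|/\check\ell_m=O_{\mathbb P}(\delta_m).$$

*The distribution $\tilde F$.* Let $B=\{m+1,\dots,2m\}$. The variables $e^{\mathrm itD_j}-w_{(j)}(t)\phi_F(t)$ are bounded martingale differences, and $\tilde w_{(j)}$ is predictable for $j\in B$. For $\tilde\psi$ near $\psi$ we have $|\tilde w_v(t)-w_v(t)|\le C|\tilde\psi-\psi|$ uniformly. So $\mathcal C(F)$, and hence $\mathcal C(\tilde F)$, is $O_{\mathbb P}(\delta_m^2)$. With $\Upsilon(t)=\int|w_v(t)|^2\mu_B(dv)$, the triangle inequality gives
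$$\int\Upsilon(t)^2\,|\phi_{\tilde F}(t)-\phi_F(t)|^2\frac{dt}{1+t^2}=O_{\mathbb P}(\delta_m^2).$$

With probability tending to one, $\Upsilon(t)\ge1/(C(1+t^2))$ for all $|t|\le\psi m^{1/3}/2$. To see this, distinguish two cases.

- If $|t|c(\mu_B)\le\psi/2$, then $\Upsilon(t)\ge|\int w_v(t)\,d\mu_B|^2\ge\psi^2/(4(\psi^2+t^2))$.
- Otherwise $c(\mu_B)>\psi/(2|t|)\ge m^{-1/3}$. On $K_1$ we have $|w_v(t)|\ge2e^{-\psi v}-1\ge\frac12$. Lemma 1(c) then gives $\Upsilon(t)\ge\mu_B(K_1)/4\ge1/(C|t|)$.

The remaining frequencies contribute $O(m^{-5/3})$ to the next integral, so
$$\int|\phi_{\tilde F}(t)-\phi_F(t)|^2(1+t^2)^{-3}dt=O_{\mathbb P}(\delta_m^2).$$
Fourier inversion and Cauchy–Schwarz give $|\int g\,d(\tilde F-F)|\le\|g\|_3\,O_{\mathbb P}(\delta_m)$, uniformly in $g\in H^3(0,\infty)$. ∎
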